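\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Qp{{\mathbb Q}_p}
\def\Ql{{\mathbb Q}_{\ell}}
\def\Zl{{\mathbb Z}_{\ell}}
\def\cO{\mathcal O}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cG{\mathcal G}
\def\cS{\mathcal S}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\fo{\mathfrak o}
\def\fm{\mathfrak m}
\def\fp{\mathfrak p}
\def\eps{\varepsilon}
\def\Mot{\mathbf{Mot}}
\def\Lin{\mathbf{Lin}}
\def\Dcris{\mathbf D_{\mathrm{cris}}}
\def\Dst{\mathbf D_{\mathrm{st}}}
\def\Dpst{\mathbf D_{\mathrm{pst}}}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Fil}{Fil}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
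\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Adelic representations arising from polarised abelian varieties]{The adelic Galois representations arising from\\ polarised abelian varieties over a $p$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a finite extension of $\Qp$. We determine which symplectic $\widehat\Z$-linear representations of the absolute Galois group of $F$ are the full Tate module, with its Weil pairing, of a polarised abelian variety over $F$. There is no restriction on $p$, on the ramification or on the type of reduction, and the action of a ring of endomorphisms may be prescribed. Besides local conditions and independence of $\ell$, the answer involves a reciprocity law linking the pairings at all primes. As an application we decide which self-dual lattices in semistable $p$-adic representations come from principally polarised abelian varieties.
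\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
Let $F$ be a finite extension of $\Qp$ with residue field $\F_q$, and put $G=\gal(\overline F/F)$. A polarised abelian variety $A$ over $F$ has a full Tate module and a Weil pairing
$$T(A)=\prod_{\ell}T_\ell(A),\qquad T(A)\times T(A)\rightarrow\widehat\Z(1),$$
the product being over all primes, $p$ included. We ask which $G$-modules with an alternating pairing are obtained in this way. Volkov~\cite{Vo} answered the corresponding question for the rational $p$-adic part $V_p(A)$ when $F=\Qp$, $p$ is odd, and the representation becomes crystalline over a tame extension. We remove these three hypotheses, and we prescribe the lattice, the pairing and a ring of endomorphisms at all primes at once. In particular we control the degree of the polarisation. This brings in a global obstruction which cannot be seen on $V_p(A)$ alone.

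\medskip
Fix a finite-dimensional semisimple $\Q$-algebra $B$ with a positive involution $*$, and a $*$-stable order $\cO$; the basic case is $\cO=\Z$. A {\em symplectic $\cO[G]$-module} is a free $\widehat\Z$-module $T=\prod T_\ell$ of finite rank with commuting actions of $\cO$ and $G$, the latter continuous, together with a $G$-equivariant alternating pairing $\psi:T\times T\to\widehat\Z(1)$. We require $\psi(bx,y)=\psi(x,b^*y)$, and $\psi$ is to be nondegenerate at every prime and perfect at almost all. Put $V_\ell=\Q\otimes T_\ell$. Each $V_\ell$ has a Weil--Deligne representation $(\Delta_\ell,r,N)$, provided $V_p$ is de Rham. Let $W\subset G$ be the Weil group. When $T$ comes from a polarised abelian variety the following hold.
\begin{itemize}
\item[(1)] $V_p$ is de Rham with Hodge--Tate weights in $\{0,1\}$.
\item[(2)] Every $\Delta_\ell$ is pure (definition~\ref{puredefn}), and for almost all $\ell$ the operator $N$ maps $T_\ell$ onto a direct summand of $T_\ell(-1)$.
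\item[(3)] For $b\in\cO$ and $\gamma\in W$, the trace of $b\,r(\gamma)$ on $\Delta_\ell$ is rational and independent of $\ell$.
\item[(4)] The family $(\Delta_\ell,\psi)_\ell$ satisfies the reciprocity law (definition~\ref{lawdefn}).
\end{itemize}
Let us describe (4). Purity gives a decomposition $\Delta_\ell=\Delta^0_\ell\oplus\Delta^1_\ell\oplus\Delta^2_\ell$ by weights, and by (3) the $\Q$-algebra $R^i$ generated by $\cO$ and $W$ on $\Delta^i_\ell$ does not depend on $\ell$. In weight $0$ the law asks that the monodromy pairings be the completions of one positive definite form on an $R^0$-module. In weight $1$ we first make $\psi$ symmetric by tensoring with the homology of a fixed supersingular elliptic curve. For a simple factor of $R^1$ with totally real centre the requirement is then the same as in weight $0$. For a factor with CM centre it is that a sign $\eps$, which measures whether the determinant of the family is a square, be equal to $1$. These conditions characterise Tate modules.

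\begin{mthm}[see theorem~\ref{mainthm}]
For a symplectic $\cO[G]$-module $(T,\psi)$ the following are equivalent:
\begin{itemize}
\item[(i)] $(T,\psi)$ is isomorphic to the Tate module, with its Weil pairing, of a polarised abelian variety over $F$ with an action of $\cO$;
\item[(ii)] $(T,\psi)$ satisfies $(1)$, $(2)$, $(3)$ and $(4)$.
\end{itemize}
\end{mthm}

If only $(T_p,\psi_p)$ is prescribed, the reciprocity law can always be met by a suitable choice at the other primes (corollary~\ref{padiccor}). Volkov's theorem is a special case of this. If the polarisation is to be principal the choice is restricted and an obstruction remains. For semistable representations we compute it in theorem~\ref{ppthm}. It does not depend only on the Frobenius polynomial: example~\ref{surfex} gives two crystalline representations of $\gal(\overline\Q_p/\Qp)$ with the same $\varphi$-module, both containing a self-dual stable lattice, of which exactly one comes from a principally polarised abelian variety.

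\medskip
The plan of the construction is Volkov's. One finds an abelian variety over a finite field by Honda--Tate theory, polarises it, lifts it by Serre--Tate theory, and descends the lift to $F$. We work with the algebras $R^i$ in place of her cyclic algebras, which makes tameness irrelevant, and with $1$-motives, which accounts for toric reduction. The main step is to prove that $\eps=1$ for abelian varieties over finite fields (theorem~\ref{recthm}). The difficulty is that the action of $R^1$ need not lift to characteristic zero, even up to isogeny, so there may be no Betti homology with which to compare. We lift a larger variety and take an exterior square of its Hodge structure.

\medskip
The prototype of theorem~\ref{recthm} is the vanishing of the Kottwitz invariant of a point of a PEL Shimura variety over a finite field (\cite{Ko2}, \cite{Ko3}). There a global module is given as part of the Shimura datum, and only one Frobenius element is involved. Our sign is not detected by the elements of $W$ taken one at a time (example~\ref{signex}). It is in the spirit of the description of motives over $\overline\F_p$ by Langlands and Rapoport~\cite{LR}, but we do not use the Hodge conjecture for CM abelian varieties, of which a proof is announced in~\cite{OA}. Wild potential good reduction has been studied in low dimension by Bosco (\cite{Bo1}, \cite{Bo2}), and Philip has used lifting, degeneration and descent to realise finite monodromy groups (see~\cite{Ph}). The obstruction to principal polarisations over finite fields was discovered by Howe (\cite{Ho1}, \cite{Ho2}).

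\medskip
Section~\ref{sec:red} describes abelian varieties over $F$ in terms of their reduction. Section~\ref{sec:herm} is pure algebra and defines $\eps$. In section~\ref{sec:finite} we prove the reciprocity law over finite fields and its converse (proposition~\ref{polprop}). The main theorem is proved in section~\ref{sec:main} and applied to principal polarisations in section~\ref{sec:pp}.

\section{Potential semistable reduction}
\label{sec:red}

\subsection{Representations}
\label{sec:repn}
Write $q=p^f$ and let $k$ be the residue field of $\overline F$. Let $I\subset W$ be the inertia group and $\upsilon:W\to\Z$ the map taking arithmetic Frobenius elements to $1$. Fix $\gamma_1\in W$ with $\upsilon(\gamma_1)=1$, and a field isomorphism $\overline F\simeq\C$. A finite extension $K$ of $F$ has Galois group $G_K$, residue field $k_K$, and maximal subfield $K_0$ unramified over $\Qp$. Let $L$ be the completion of $\Qp^{\rm un}$ and $\sigma$ its Frobenius. The letter $\ell$ denotes any prime, including $p$.

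\subsubsection{Realisations}
\label{sec:real}
For $\ell\ne p$ let $\cC_\ell$ be the category of finite-dimensional $\Ql$-vector spaces. Let $\cC_p$ be the category of isocrystals over $L$. We identify $\Qp$-vector spaces with isocrystals of slope $0$, and in $\cC_p$ we write $\Qp(1)$ for $(L,p^{-1}\sigma)$. For an abelian variety $X$ over a subfield of $k$, let $H_\ell(X)\in\cC_\ell$ be $V_\ell(X)$ if $\ell\ne p$, and the dual of $H^1_{\rm cris}(X_k)[1/p]$ if $\ell=p$. A polarisation gives an alternating form on $H_\ell(X)$ with values in $\Ql(1)$.

Fontaine's functors are taken covariant. If $\cX/K$ has good reduction $X$ then $H_p(X)=L\otimes_{K_0}\Dcris(V_p(\cX))$, compatibly with polarisations. The filtration has jumps $-1$ and $0$, and the quotient by $\Fil^0$ is the Lie algebra of $\cX$. If $X$ is defined over $k_K$, with Frobenius endomorphism $\pi$, then the $K_0$-structure of $H_p(X)$ is the set of fixed points of $\pi\varphi^{[K_0:\Qp]}$.

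Let $R$ be a $\Q$-algebra with an involution $*$. A {\em form} on an object with an action of $R$ is always nondegenerate and such that $x^*$ is adjoint to $x$. An {\em isometry} is always $R$-linear. An {\em $R$-variety} is an abelian variety $X$ up to isogeny with a homomorphism $R\to\End^\circ(X)=\Q\otimes\End(X)$. A polarisation of an $R$-variety is a positive rational multiple of a polarisation whose Rosati involution induces $*$.

\subsubsection{Weil--Deligne representations}
\label{sec:WD}
Let $V$ be an $\ell$-adic representation of $G$. If $\ell=p$ assume it de Rham, hence potentially semistable~\cite{Be}. As in~\cite{Fo} it gives an object $\Delta\in\cC_\ell$ with an action $r$ of $W$, finite on $I$, and an equivariant map $N:\Delta\to\Delta(-1)$. For $\ell\neq p$ we have $\Delta=V$, and for $g\in I$ the element $\gamma_1^ng$ acts on $V$ as $r(\gamma_1^ng)\exp(t_\ell(g)N)$, where $t_\ell:I\to\Zl(1)$ is the tame character. For $\ell=p$ we have $\Delta=L\otimes\Dpst(V)$, and $r(\gamma)$ is the $L$-linear extension of $\gamma\varphi^{-f\upsilon(\gamma)}$. We normalise $N$ so that for every $\ell$ it is multiplication by $\ord_F(u)$ on the Kummer extension of $\Ql$ by $\Ql(1)$ attached to $u$.

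\begin{defn}
\label{puredefn}
We call $\Delta$ {\em pure} if $r$ is semisimple and $\Delta=\Delta^0\oplus\Delta^1\oplus\Delta^2$, where the eigenvalues of $r(\gamma_1)$ on $\Delta^i$ are algebraic integers all of whose conjugates have absolute value $q^{i/2}$, and $N$ induces an isomorphism $\Delta^0\simeq\Delta^2(-1)$.
\end{defn}

A power of $r(\gamma_1)$ is central in $r(W)$. So the $\Delta^i$ are stable under $W$, and $N$ vanishes on $\Delta^1\oplus\Delta^2$. By Kronecker's theorem $W$ acts on $\Delta^0$ through a finite group. An equivariant alternating form $\psi:V\times V\to\Ql(1)$ pairs $\Delta^i$ with $\Delta^{2-i}$, and
$$\mu(x,y)=\pm\psi(Nx,y)$$
is a $W$-invariant symmetric form on $\Delta^0$, the {\em monodromy pairing}. The sign is fixed once and for all so that $\mu$ is positive on the period lattice of a Tate curve. Since $N$ identifies $\Delta^2$ with $\Delta^0(1)$, the pair $(\Delta,\psi)$ is determined by $(\Delta^0,\mu)$ and $(\Delta^1,\psi)$ with their actions of $W$.

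\subsection{One-motives}
\label{sec:mot}
Let $K/F$ be finite. Let $\Mot_K$ be the isogeny category of $1$-motives $[Y_\Z\to\cG]$ over $K$ in which $Y_\Z$ is constant and $\cG$ is an extension of an abelian variety $\cX$ with good reduction by a split torus. Let $\Lin_K$ be the category of the following data:
\begin{itemize}
\item[{\scriptsize$\bullet$}] a semistable $p$-adic representation $V$ of $G_K$ with Hodge--Tate weights in $\{0,1\}$, and subrepresentations $V''\subseteq V'\subseteq V$;
\item[{\scriptsize$\bullet$}] $\Q$-vector spaces $Y,Z$ with isomorphisms $V/V'\simeq Y\otimes\Qp$ and $V''\simeq Z\otimes\Qp(1)$;
\item[{\scriptsize$\bullet$}] an abelian variety $X/k_K$ up to isogeny, with an isomorphism between its isocrystal over $K_0$ and $\Dst(V'/V'')$.
\end{itemize}
For reasons of weight $V'$ and $V/V''$ are crystalline, and $N$ is a map $Y\otimes\Qp\to Z\otimes\Qp$. We require that $N(Y)\subseteq Z$, and that $\Fil^0$ in $K\otimes\Dst(V'/V'')$ be Lagrangian for some polarisation of $X$. Morphisms are compatible families of morphisms on $V$, $Y$, $X$ and $Z$. They are determined by their effect on $V$.

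\begin{prop}
\label{equivprop}
There is an equivalence $\Mot_K\to\Lin_K$ in which $V$ is the $p$-adic realisation, $Y=\Q\otimes Y_\Z$, $X$ is the reduction of $\cX$, and $Z$ is the space of rational cocharacters of the torus. It is compatible with duality and with conjugation by automorphisms of $K/F$.
\end{prop}

\begin{proof}
Suppose first that $Y=Z=0$. By~\cite{Ki} Cor.~2.2.6 (due to Breuil~\cite{Br} for odd $p$), $V$ comes from a $p$-divisible group over $O_K$. Moving $X$ in its isogeny class, we may assume that the given isomorphism of isocrystals identifies the special fibre of this group with $X[p^\infty]$. The Serre--Tate theorem then gives a formal abelian scheme lifting $X$. By~\cite{Ta2} a multiple of any morphism in $\Lin_K$ comes from a morphism of $p$-divisible groups, so it lifts to the formal abelian schemes. In particular a polarisation lifts. Grothendieck's existence theorem algebraises both objects and morphisms.

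Next suppose that $Y=0$. For an abelian variety $\cX$ over $K$ the Kummer map is a bijection
\begin{equation}
\label{kummer}
\Q\otimes_\Z\cX(K)\simeq H^1_f(K,V_p(\cX))
\end{equation}
(\cite{BK} Ex.~3.11). Extensions of $\cX$ by the torus are classified up to isogeny by $Z\otimes_\Z\cX^\vee(K)$. Crystalline extensions of $V_p(\cX)$ by $Z\otimes\Qp(1)$ are classified by $Z\otimes H^1_f(K,V_p(\cX^\vee))$, which is the same group. On both sides a pair of morphisms of the graded pieces extends if and only if it respects the extension classes. The extension is unique, since $\Hom_{G_K}(V_p(\cX),\Qp(1))=0$ by weights. This settles the case $Y=0$.

In general put $V'=V_p(\cG)$. Let $H^1_{\rm rat}\subseteq H^1(K,V')$ be the $\Q$-subspace of classes of semistable extensions of $\Qp$ by $V'$ with $N(1)\in Z$. The group $\cG$ extends to a semiabelian scheme over $O_K$, and $\cG(K)$ is generated by $\cG(O_K)$ and the points of the torus. The Kummer class of an integral point comes from a $p$-divisible group over $O_K$, so it is crystalline. On the class of a point of the torus, $N$ is the valuation. Hence the Kummer map sends $\Q\otimes\cG(K)$ into $H^1_{\rm rat}$, and our functor is well defined.

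We have $H^1(K,\Qp(1))=\Qp\varpi\oplus(\Q\otimes O_K^\times)$ for a uniformiser $\varpi$, and $H^0(K,V_p(\cX))=0$. This gives an exact sequence
$$0\longrightarrow Z\otimes_\Z K^\times\longrightarrow H^1_{\rm rat}\longrightarrow H^1_f(K,V_p(\cX)).$$
As $\cG(K)\to\cX(K)$ is onto, \eqref{kummer} shows that $\Q\otimes\cG(K)\to H^1_{\rm rat}$ is bijective. So the maps $Y\to\Q\otimes\cG(K)$ correspond exactly to the extensions of $Y\otimes\Qp$ by $V'$ allowed in $\Lin_K$. Morphisms are treated as before, using $H^0(K,V')=0$. The compatibilities are those of the realisations.
\end{proof}

\subsection{Uniformisation and Galois descent}
\label{sec:unif}
We use the uniformisation theorem in the following form (\cite{FC} II--III, \cite{BL}, \cite{Ra}). The isogeny category of abelian varieties over $K$ with split semistable reduction embeds as a full subcategory of $\Mot_K$, compatibly with Tate modules, duals and Weil pairings. A $1$-motive with a symmetric isomorphism to its dual comes from a polarised abelian variety if and only if this isomorphism induces a polarisation of $\cX$ and the monodromy pairing on $Y$ is positive definite.

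Let $A$ be an abelian variety over $F$, with split semistable reduction over a Galois extension $K$, and let $(V,Y,X,Z)$ be the object attached to $A_K$. The descent datum gives actions of $W$ on $Y$ and $Z$, and isomorphisms $f_\gamma:X^\gamma\to X$ for $\gamma\in W$. Let ${\rm Fr}^{\upsilon(\gamma)}:X\to X^\gamma$ be the $q^{\upsilon(\gamma)}$-Frobenius quasi-isogeny and put
\begin{equation}
\label{weilaction}
r(\gamma)=f_\gamma\circ{\rm Fr}^{\upsilon(\gamma)}\in\End^\circ(X)^\times.
\end{equation}
For every $\ell$ the Weil--Deligne representation of $V_\ell(A)$ is then
\begin{equation}
\label{WDofA}
\Delta_\ell(A)=(Y\otimes\Ql)\oplus H_\ell(X)\oplus(Z\otimes\Ql(1)),
\end{equation}
compatibly with endomorphisms and polarisations, and $N$ is induced by an isomorphism $Y\to Z$ independent of $\ell$. Indeed these are the graded pieces of the weight filtration, which is split by the eigenvalues of $r(\gamma_1)$. The action of $W$ on the middle piece is induced by~\eqref{weilaction}: see~\cite{ST} \S2 for $\ell\ne p$, while for $\ell=p$ it is the definition of $r$, because ${\rm Fr}$ induces $\varphi^{-f}$. The computation of $N$ in the proof of proposition~\ref{equivprop} is valid for all $\ell$.

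Conversely, descent data for $K/F$ are effective in the isogeny category. Such a datum defines an idempotent on the Weil restriction, whose image is the required model over $F$.

\section{Hermitian systems}
\label{sec:herm}
In this section $R$ is a finite-dimensional semisimple $\Q$-algebra with a positive involution. Each simple factor is stable under $*$. Its centre is totally real or CM, and $*$ acts on it as complex conjugation. Every finitely generated $R$-module has a positive definite form (\cite{Ko3} \S2).

\subsection{Definition of Hermitian systems}
\label{sec:hermdefn}
A family of $R$-objects $M_\ell\in\cC_\ell$ is {\em compatible} if the trace of each element of $R$ on $M_\ell$ is rational and independent of $\ell$. Suppose $R$ is simple with centre $E$. Over an algebraically closed field $M_\ell$ then contains every simple module with the same multiplicity $m$, which we call the {\em rank} of the family. We use the same word for $R$-modules. Thus $R$ has a module of rank $m$ if and only if its index divides $m$. We write $M_w$ for the component of $M_\ell$ at a place $w\mid\ell$ of $E$ or of a subfield.

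\begin{defn}
A {\em Hermitian system} over $R$ is a compatible family $M=(M_\ell)$ with symmetric forms $M_\ell\otimes M_\ell\to\Ql$, such that for almost all $\ell$ there is a self-dual lattice in $M_\ell$ stable under a fixed order of $R$. It is {\em rational} if there is an $R$-module $P$ with a positive definite form such that $M_\ell$ is isometric to $P\otimes\Ql$ for all $\ell$. A {\em symplectic system} is defined like a Hermitian one, with alternating forms $M_\ell\otimes M_\ell\to\Ql(1)$.
\end{defn}

Rationality is decided by the classical theory of forms over number fields (\cite{Sc} Ch.~6 and~10). For instance, over a totally real field a system with $M_p$ of slope $0$ is a family of local quadratic spaces. It is rational exactly when their determinants come from one totally positive element and their Hasse invariants have product $1$.

\begin{lem}
\label{modlem}
Let $R$ be simple. Suppose there is a compatible family of $R\otimes\Ql$-modules of rank $m$, one of which has a symmetric form. Then $R$ has a module of rank $m$.
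\end{lem}

\begin{proof}
The index of $R$ is the least common multiple of the local indices, and those at finite places divide $m$. If $R$ is ramified at a real place then the positive involution $*$ is symplectic. Over an algebraically closed field a symmetric form is then the product of alternating forms on the simple modules and on their multiplicity spaces. So $m$ is even.
\end{proof}

\begin{lem}
\label{latticelem}
Fix an order of $R$. For almost all $\ell$, any two self-dual lattices stable under this order, in an $R\otimes\Ql$-module with a symmetric or alternating form, are related by an isometry.
\end{lem}

\begin{proof}
Take $\ell$ odd and such that the completed order is a $*$-stable product of matrix algebras over unramified extensions of $\Zl$. By Morita equivalence we are reduced to free modules (when $*$ exchanges two factors) and to unimodular symmetric, alternating or Hermitian forms over such rings. These are classified by their rank and, in the symmetric case, their determinant modulo squares. Both invariants can be read off after inverting $\ell$.
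\end{proof}

\subsection{The sign of a system}
\label{sec:sign}
Fix a CM field $E$ with maximal real subfield $E^+$. For a place $v$ of $E^+$ let $\chi_v:(E_v^+)^\times\to\{\pm1\}$ be the character whose kernel is the group of norms from $E_v$. Products over $v$ are taken over finite places.

An {\em $E$-system} is a Hermitian system $M$ over some central simple $E$-algebra with positive involution, such that $M_w$ is isoclinic for every place $w\mid p$ of $E$. If $M$ has rank $m$, its {\em degree} is the family of rational numbers
$$\deg_wM=m\,[E_w:\Qp]\cdot{\rm slope}(M_w),\qquad w\mid p.$$
Because of the form, $\deg_{\bar w}M=-\deg_wM$. A {\em line} is an $E$-system of rank $1$.

Each form is the trace of a unique Hermitian form with values in $E\otimes\Ql$. So $E$-systems $M,M'$ over $R,R'$ have a tensor product over $E$, written $M\otimes M'$, which is an $E$-system over $R\otimes_ER'$. There is also a dual $M^\vee$ over $R^{\rm op}$. The system $M'\otimes M^\vee$ is the internal $\Hom_E(M,M')$ with the form $\tr(g^\dag h)$, where $\dag$ denotes the adjoint. If $U$ is a line over $R$ then $U\otimes U^\vee=(R\otimes\Ql)_\ell$ is rational, because $*$ is positive.

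\begin{lem}
\label{linelem}
Let $d=(d_w)_{w\mid p}$ be rational numbers with $d_{\bar w}=-d_w$. There is a central simple $E$-algebra with positive involution whose invariant is $-d_w$ at $w\mid p$ and $0$ elsewhere. Over any such algebra $R$ there is a line of degree $d$.
\end{lem}

\begin{proof}
The first assertion is Albert's theorem (\cite{Mu} \S21). Let $n=\deg R$. For $w\mid p$ we have $nd_w\in\Z$, so there is an isoclinic isocrystal of slope $d_w/[E_w:\Qp]$ which is free of rank $n$ over $E_w\otimes L$. Its algebra of $E_w$-endomorphisms has degree $n$ and invariant $-d_w$, so it is isomorphic to $R_w$. At the other places take the simple $R_w$-module. If $w\ne\bar w$ the two components are dual to each other, which gives a form. If $w=\bar w$ then $R_w$ is split and $*$ is adjoint to a Hermitian form on the simple module. At almost all places the order is $*$-stable and maximal, so all stable lattices are homothetic, and we scale the form to make one of them self-dual.
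\end{proof}

Let $U$ be a line of degree $0$ over $R$. By lemma~\ref{modlem}, $R$ has a module $P$ of rank $1$. Its positive definite form is unique up to a totally positive element of $E^+$. Each $U_v$ is isometric to $P_v$ with the form multiplied by some $a_v\in(E^+_v)^\times$, and comparing self-dual lattices shows that $\chi_v(a_v)=1$ for almost all $v$. Put
$$\eps(U)=\prod_v\chi_v(a_v).$$
By Hilbert reciprocity this does not depend on the form on $P$. It is multiplicative in $U$, and it equals $1$ when $U$ is rational.

For an arbitrary line $U$, choose a line $U_1$ with $2\deg U_1=-\deg U$ and put
$$\eps(U)=\eps(U\otimes U_1\otimes U_1).$$
If $U_2$ is another choice, then
$$(U\otimes U_1^{\otimes2})\otimes(U\otimes U_2^{\otimes2})^\vee\simeq(U\otimes U^\vee)\otimes(U_1\otimes U_2^\vee)^{\otimes2}$$
has sign $1$. Hence $\eps(U)$ is well defined. It is multiplicative, and $\eps(U^\vee)=\eps(U)$.

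\medskip
To pass to higher rank we need exterior powers relative to $R$. There is a canonical homomorphism $t\mapsto g_t$ from the symmetric group on $j$ letters to the unitary elements of $R^{\otimes j}$. After splitting $R$, it gives the permutation action on $S^{\otimes j}$, where $S$ is the simple module (\cite{KMRT} \S10.A). Let $\Lambda^jM$ be the part of $M^{\otimes j}$ on which permuting the factors by $t$ is the same as multiplying by ${\rm sgn}(t)g_t$, for all $t$. After splitting $R$ we have
$$M=S\otimes M',\qquad\Lambda^jM=S^{\otimes j}\otimes{\textstyle\bigwedge^j}M'.$$
So $\Lambda^jM$ is an orthogonal direct summand of $M^{\otimes j}$, stable under $R^{\otimes j}$. The same construction applies to symplectic systems, Galois representations and Hodge structures, and it commutes with tensor functors.

\begin{defn}
The {\em determinant} of an $E$-system $M$ of rank $m$ is the line $\det M=\Lambda^mM$. The {\em sign} of $M$ is $\eps(M)=\eps(\det M)$.
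\end{defn}

\begin{lem}
\label{signlem}
Let $M$ be an $E$-system of rank $m$ over $R$.
\begin{itemize}
\item[(a)] If $M$ is rational then $\eps(M)=1$.
\item[(b)] If $U$ is a line then $\eps(M\otimes U)=\eps(M)\eps(U)^m$.
\item[(c)] Let $M'$ be an $E$-system obtained from $M$ by replacing each form $\langle x,y\rangle$ by $\langle c_vx,y\rangle$, with $c_v\in\End_R(M_v)$ self-adjoint. Then $\chi_v(\Nrd c_v)=1$ for almost all $v$, and $\eps(M')=\eps(M)\prod_v\chi_v(\Nrd c_v)$.
\end{itemize}
\end{lem}

\begin{proof}
In (a), $\det M$ is rational. In (b), $\det(M\otimes U)=\det M\otimes U^{\otimes m}$. In (c), the form on $\det M_v$ is multiplied by $\Nrd c_v$. The last two statements are checked after splitting the algebras.
\end{proof}

When $R=E$ the sign has a closed form.

\begin{lem}
\label{formulalem}
Let $M$ be an $E$-system over the algebra $E$. For $v$ not split in $E$, let $a_v$ be the determinant of the Hermitian space $M_v$. Then
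$$\eps(M)=\prod_{v\ {\rm nonsplit}}\chi_v(a_v)\prod_{\substack{v\mid p\ {\rm split}\\ v=w\bar w}}(-1)^{\deg_wM}.$$
\end{lem}

\begin{proof}
We may assume that $M$ is a line. Its degrees are integers. Both sides are multiplicative and they agree in degree $0$. So it suffices to check the formula, for each split place $v_0=w_0\bar w_0$ above $p$, on one line of degree $\pm1$ at $w_0,\bar w_0$ and $0$ elsewhere.

Let $\mathsf Q$ be a quaternion algebra over $E^+$ ramified at $v_0$, at the infinite places, and, if parity requires it, at one nonsplit finite place. Give $R=\mathsf Q\otimes_{E^+}E$ the product of the canonical involution and complex conjugation. Lemma~\ref{linelem} gives a line $U$ over $R$ of degree $\pm\frac12$ at $w_0,\bar w_0$. Let $M$ be the ordinary exterior square of $U$ over $E$. It is the image of a self-adjoint idempotent $e$ of rank $1$ in $R\otimes_ER$ acting on $U\otimes U$. Hence $U\otimes U$ is the tensor product of $M$ with the rational line $(R\otimes_ER)e$, and $\eps(M)=\eps(U)^2=1$.

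For nonsplit $v$ the special unitary group of the Hermitian plane $U_v$ is ${\rm SL}_1(\mathsf Q_v)$. So $\mathsf Q_v$ is split if and only if $U_v$ is isotropic, that is, if and only if $\chi_v(-\det U_v)=1$. Up to a positive rational factor, $a_v=\det U_v$. The right-hand side is therefore $(-1)^h\prod_v\chi_v(-1)$, where $h$ is the number of finite places at which $\mathsf Q$ ramifies. Both factors equal $(-1)^{[E^+:\Q]}$.
\end{proof}

\section{Abelian varieties over finite fields}
\label{sec:finite}

\subsection{Honda--Tate theory with coefficients}
\label{sec:HT}
Let $q'$ be a power of $p$. For $X,X'$ over $\F_{q'}$, Tate's theorem identifies $\Ql\otimes\Hom^\circ(X,X')$ with the morphisms $H_\ell(X)\to H_\ell(X')$ which commute with the Frobenius endomorphisms (\cite{Ta1}, and~\cite{WM} for $\ell=p$). If the involution of $R$ is positive then every $R$-variety has a polarisation $\lambda$ (\cite{Ko3} Lemma~9.2). The others are the $\lambda c$ with $c\in\End^\circ_R(X)$ self-adjoint and totally positive. When the Frobenius $\pi$ lies in the centre of $R$, all $R$-endomorphisms and polarisations over $k$ are already defined over $\F_{q'}$, since $\pi^*\pi=q'$.

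Let $E$ be a totally real or CM field, and $\pi\in E$ a $q'$-Weil number. Its {\em slope function} is $s_w=\ord_w(\pi)/\ord_w(q')$, for $w\mid p$. Honda's theorem~\cite{Ta3} gives a simple abelian variety with Frobenius $\pi$. Tensoring it with $E$ over $\Q(\pi)$ we get an $E$-variety $X_\pi$, which we polarise. The isocrystal $H_w(X_\pi)$ is isoclinic of slope $-s_w$. By Tate's theorem
$$R_\pi=\End^\circ_E(X_\pi)$$
is central simple over $E$, and $H(X_\pi)=(H_\ell(X_\pi))_\ell$ has rank $1$ over it. The invariant of $R_\pi$ is $[E_w:\Qp]s_w$ at $w\mid p$, and $0$ at the other finite places. If $R$ is central simple over $E$ and $P$ is an $R\otimes_ER_\pi^{\rm op}$-module of rank $m$, then
\begin{equation}
\label{serre}
P\otimes_{R_\pi}X_\pi
\end{equation}
is an $R$-variety with Frobenius $\pi$ whose realisations have rank $m$.

\medskip
Fix a supersingular elliptic curve $J$ over $k$, and put $D=\End^\circ(J)$. For a symplectic system $\Delta$ over $R$ put
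$$M(\Delta)=\bigl(\Delta_\ell\otimes H_\ell(J)(-1)\bigr)_\ell.$$
With the product form this is a Hermitian system over $R\otimes_\Q D$. It is the internal $\Hom(H(J),\Delta)$ with the form $\tr(g^\dag h)$. For a polarised $R$-variety $X$ write $M(X)=M(H(X))$. By positivity of the Rosati involution, $\tr(g^\dag h)$ is positive definite on homomorphisms between polarised abelian varieties. So if $X$ is supersingular then $M(X)$ is rational, being the family of completions of $\Hom^\circ(J,X_k)$.

\subsection{The reciprocity law}
\label{sec:rec}

\begin{thm}
\label{recthm}
Let $R$ be a simple algebra with positive involution whose centre $E$ is a CM field. Let $X$ be a polarised $R$-variety over a finite field whose Frobenius lies in $E$. Then $\eps(M(X))=1$.
\end{thm}

\begin{proof}
{\em Step 1: reduction to a function of the slopes.} Let $\cS$ be the set of functions $s$ from the places of $E$ above $p$ to $\Q\cap[0,1]$ such that $s_w+s_{\bar w}=1$. Each $s\in\cS$ is the slope function of a Weil number in $E$. Indeed, for a suitable $h$ the ideal $\prod w^{hs_w\ord_w(p)}$ has a generator $\alpha$. Then $\alpha\bar\alpha=p^hu$ with $u$ a unit of $E^+$, and $\pi=\alpha^2/u$ is a $p^{2h}$-Weil number with slope function $s$. Put $\beta(s)=\eps(M(X_\pi))$.

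Suppose that $X$ has rank $m$ and that its Frobenius has slope function $s$. By Kronecker's theorem $X$ and $X_\pi$ have the same Frobenius over a large finite field. By Tate's theorem $M(X)\otimes M(X_\pi)^\vee$ is then the family of completions of $\Hom^\circ_E(X_\pi,X)\otimes_\Q D$, so it is rational. Lemma~\ref{signlem} gives
\begin{equation}
\label{beta}
\eps(M(X))=\beta(s)^m.
\end{equation}
In particular $\beta(s)$ does not depend on the choices. We must show that $\beta=1$, and we know that $\beta(\frac12)=1$ from the supersingular case.

Put $n_w=[E_w:\Qp]$. For a CM type $\Phi\subset\Hom(E,\overline F)$, let $a_w$ be the number of elements of $\Phi$ which induce $w$, and put $s^\Phi_w=a_w/n_w$. Then $s^\Phi\in\cS$. We shall prove that
\begin{equation}
\label{claim}
\beta(s)=\beta(1-s^\Phi)\qquad\text{for all } s\in\cS\text{ with } s\ne s^\Phi.
\end{equation}
This suffices. If $s\neq\frac12$, there is a place $w\ne\bar w$ with $s_w>\frac12$. Choose $\Phi$ with $a_w=0$. Then \eqref{claim} applies to both $s$ and $\frac12$, so $\beta(s)=\beta(\frac12)=1$.

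\medskip
{\em Step 2: an auxiliary variety and its lifting.} Fix $s\ne s^\Phi$. For $n\geq3$ define two elements of $\cS$ by
$$s'=\frac{s+s^\Phi}{2},\qquad s''=s^\Phi+\frac{1-s-s^\Phi}{n-2}.$$
They satisfy
\begin{equation}
\label{total}
2s'+(n-2)s''=1+(n-2)s^\Phi.
\end{equation}
Choose $n$ such that every $ns'_w$ is an integer, and so large that $s''\ne s'$. Let $\pi_1,\pi_2\in E$ be Weil numbers for the same finite field, with slope functions $s',s''$. Put $X_1=X_{\pi_1}$ and $R_1=R_{\pi_1}$. By~\eqref{total} the numbers $(n-2)n_w(s'_w-s''_w)$ are integers, so the index of $R_1\otimes_ER_{\pi_2}^{\rm op}$ divides $n-2$. By~\eqref{serre} there is a polarised $R_1$-variety $X_2$ of rank $n-2$ with Frobenius $\pi_2$. We shall lift $X_0=X_1^2\times X_2$, with the product polarisation, by choosing a generic filtration as in~\cite{FR}.

Let $K_1/F$ be a finite extension which contains the conjugates of $E$, splits $R_1$ at each embedding $\tau:E\to K_1$, and whose residue field is a field of definition for all these data. Let $K=K_1(\theta)$ be totally ramified of degree $n$ over $K_1$. Let $\cD$ be the isocrystal of $X_0$ over $K_0\subseteq K_1$. Then
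$$K_1\otimes_{K_0}\cD=\bigoplus_\tau S_\tau\otimes\cD_\tau,$$
where $S_\tau$ is the simple $R_1\otimes_{E,\tau}K_1$-module and $\cD_\tau$ has dimension $n$. The polarisation puts $\cD_\tau$ and $\cD_{\bar\tau}$ in duality. For $\tau\in\Phi$ choose a basis of $\cD_\tau$, let $\Fil_\tau\subset K\otimes\cD_\tau$ be the line spanned by $(1,\theta,\dots,\theta^{n-1})$, and let $\Fil_{\bar\tau}$ be its annihilator. The line $\Fil_\tau$ lies in no proper subspace defined over $K_1$, and the hyperplane $\Fil_{\bar\tau}$ contains no nonzero such subspace. The space $\Fil^0=\bigoplus S_\tau\otimes\Fil_\tau$ is Lagrangian and stable under $R_1$. It defines a filtration with jumps $-1$ and $0$.

We check weak admissibility. By~\eqref{total} the Hodge and Newton numbers $t_H$ and $t_N$ agree on each component $\cD_w$. The Harder--Narasimhan filtration is stable under endomorphisms, so it is enough to prove $t_H\le t_N$ for an $R_1$-stable subisocrystal of some $\cD_w$ of rank $j$, with $0<j<n$. For each $\tau$ inducing $w$ it gives a subspace of $\cD_\tau$ of dimension $j$. The image of this subspace modulo $\Fil_\tau$ has dimension $j$ if $\tau\in\Phi$, and $1$ otherwise. Hence
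$$-t_H=n_w\deg(R_1)\bigl(1+(j-1)s^\Phi_w\bigr),\qquad -t_N=n_w\deg(R_1)(j_1s'_w+j_2s''_w),$$
where $j=j_1+j_2$ with $0\le j_1\le2$ and $0\le j_2\le n-2$. The inequality to be proved is
$$j_1(s'_w-s_w^\Phi)+j_2(s''_w-s^\Phi_w)\le1-s^\Phi_w.$$
The left-hand side is linear in $(j_1,j_2)$. At the four corners of the rectangle its values are $0$, $s_w-s^\Phi_w$, $1-s_w-s_w^\Phi$ and $1-2s^\Phi_w$. So the inequality holds.

By~\cite{CF} the filtered module comes from a crystalline representation. Proposition~\ref{equivprop} now gives a polarised $R_1$-variety $\cX$ over $K$ with reduction $X_0$. In its Lie algebra $S_\tau$ has multiplicity $n-1$ for $\tau\in\Phi$, and $1$ for $\tau\notin\Phi$.

\medskip
{\em Step 3: the exterior square.} The construction here is an instance of Satake's embeddings of unitary groups of signature $(n-1,1)$ by exterior powers~\cite{Sa}. Let $\cX'$ be a polarised abelian variety with complex multiplication by $E$, of type $\bar\Phi$. After enlarging $K$ it has good reduction $X'$. By the Shimura--Taniyama formula the Frobenius $\pi'\in E$ of $X'$ has slope function $1-s^\Phi$. Write $h$ for rational Betti homology, using $\overline F\simeq\C$, and consider the Hodge structure
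\begin{equation}
\label{hodge}
\Lambda^2h(\cX)\otimes_Eh(\cX')(-1).
\end{equation}
At $\tau\in\Phi$ the first factor has types $(-2,0)$ and $(-1,-1)$ only, and $h(\cX')$ has type $(0,-1)$. So \eqref{hodge} has types $(-1,0)$ and $(0,-1)$ at $\tau$, and by conjugation also at $\bar\tau$. It is polarised by the product of the three forms. Hence it is $h(\cY)$ for a polarised $R_1\otimes_ER_1$-variety $\cY$ over $\overline F$.

The identification of $h(\cY)$ with~\eqref{hodge} is a Hodge class on a product of abelian varieties. By Deligne's theorem (\cite{De} Thm.~2.11 and Prop.~2.9) its $\ell$-adic realisations are all fixed by one open subgroup of $G_K$. Enlarge $K$ so that $\cY$ is defined over $K$ and this subgroup is $G_K$, and replace $\pi_1,\pi_2,\pi'$ by the corresponding powers. We obtain $G_K$-equivariant isometries
$$V_\ell(\cY)\simeq\Lambda^2V_\ell(\cX)\otimes_EV_\ell(\cX')(-1)$$
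for all $\ell$. So $\cY$ has good reduction $Y$ by~\cite{ST}. Applying $\Dcris$ at $p$, we get isometries
$$H_\ell(Y)\simeq\Lambda^2H_\ell(X_1^2\times X_2)\otimes_EH_\ell(X')(-1)$$
for all $\ell$, compatible with Frobenius.

The exterior square is the orthogonal sum of three terms, on which Frobenius acts by the distinct elements $\pi_1^2$, $\pi_1\pi_2$ and $\pi_2^2$ of $E$. Since $X_1$ has rank $1$, the first term is $H_\ell(X_1)\otimes_EH_\ell(X_1)$, with its form multiplied by a positive rational number independent of $\ell$. Let $Y_1$ be the isogeny factor of $Y$ on which Frobenius equals $\pi_1^2\pi'/|k_K|$. After rescaling its polarisation,
$$H(Y_1)\simeq H(X_1)\otimes_EH(X_1)\otimes_EH(X')(-1).$$
Thus $Y_1$ has rank $1$ and slope function $2s'+(1-s^\Phi)-1=s$. Moreover
$$M(Y_1)\otimes M(E\otimes J)\simeq M(X_1)\otimes M(X_1)\otimes M(X').$$
Taking signs and using~\eqref{beta} gives $\beta(s)\beta(\frac12)=\beta(s')^2\beta(1-s^\Phi)$. This is~\eqref{claim}.
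\end{proof}

\subsection{Prescribing polarisations}
\label{sec:pol}
Let $R$ be simple, with positive involution and centre $E$. Let $\pi\in E$ be a $q'$-Weil number with slope function $s$. A compatible family $\Delta$ over $R$ {\em has the slopes of $\pi$} if $\Delta_w$ is isoclinic of slope $-s_w$ for all $w\mid p$.

\begin{defn}
A symplectic system $\Delta$ over $R$ with the slopes of $\pi$ is {\em coherent} if either $E$ is totally real and $M(\Delta)$ is rational, or $E$ is CM and $\eps(M(\Delta))=1$.
\end{defn}

\begin{prop}
\label{polprop}
Let $\Delta$ be a compatible family over $R$ with the slopes of $\pi$, and with an alternating form $\Delta_p\otimes\Delta_p\to\Qp(1)$.
\begin{itemize}
\item[(a)] There is a polarised $R$-variety $X$ over $\F_{q'}$ with Frobenius $\pi$, and $R$-isomorphisms $H_\ell(X)\simeq\Delta_\ell$ for all $\ell$, the one at $p$ being an isometry.
\item[(b)] If $\Delta$ is a symplectic system, then $X$ can be chosen with isometries for all $\ell$ if and only if $\Delta$ is coherent.
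\end{itemize}
\end{prop}

\begin{proof}
Let $m$ be the rank of $\Delta$. The internal $\Hom_E(H_\ell(X_\pi),\Delta_\ell)$ form a compatible family of rank $m$ over $R\otimes_ER_\pi^{\rm op}$. At $p$ it has slope $0$ and a symmetric form. By lemma~\ref{modlem} there is a module $P$ of rank $m$, whose completions are necessarily these modules. Then $X=P\otimes_{R_\pi}X_\pi$ has $H_\ell(X)\simeq\Delta_\ell$ for all $\ell$. We identify these objects.

Choose a polarisation $\lambda$ of $X$, with forms $\psi_\lambda$ and Rosati involution $\dag$, and put $C=\End^\circ_R(X)$. By Tate's theorem any alternating form on $\Delta_\ell$ is $\psi_\lambda(c_\ell x,y)$ for a self-adjoint unit $c_\ell\in C\otimes\Ql$. Its isometry class corresponds to the set $\{u^\dag c_\ell u\mid u\in(C\otimes\Ql)^\times\}$, which we call the class of $c_\ell$. We look for a totally positive self-adjoint $c\in C$ lying in given classes; then $\lambda c$ is the required polarisation.

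For (a) we use the argument of~\cite{Vo} \S5.3, which is attributed there to B\"ultel. The class of $c_p$ is open among self-adjoint elements, because $u\mapsto u^\dag c_pu$ is a submersion. So it contains a self-adjoint $c\in C$. For large $n$ the element $c+p^n$ is still in this class and is totally positive.

In (b), necessity is theorem~\ref{recthm} if $E$ is CM. If $E$ is totally real then $X$ is supersingular, so $M(X)$ is rational. Conversely, let $\Delta$ be coherent.

Suppose that $E$ is totally real, and let $M(\Delta)$ come from a positive definite $R\otimes D$-module. Comparing dimensions, we may identify this module with $\Hom^\circ(J,X_k)$, whose endomorphism algebra is $C$. Its form is then the one attached to $\lambda c$ for a totally positive self-adjoint $c\in C$. Since $D$ spans the linear endomorphisms of $H_\ell(J)$, an isometry $M(X,\lambda c)_\ell\simeq M(\Delta)_\ell$ comes from an isometry $H_\ell(X)\simeq\Delta_\ell$.

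Suppose that $E$ is CM, and let $\mathbf U$ be the unitary group of $(C,\dag)$ over $E^+$. Classes of self-adjoint units are the elements of $H^1$ with values in $\mathbf U$. At a finite place $v$ the class of $c_v$ is determined by $\chi_v(\Nrd c_v)$. By~\cite{Ko1} Prop.~2.6 (see also~\cite{Sc} Ch.~10 \S6) the sequence
$$H^1(E^+,\mathbf U)\longrightarrow\bigoplus_{\text{all }v}H^1(E^+_v,\mathbf U)\longrightarrow\{\pm1\}$$
is exact, the last map being the product of the $\chi_v(\Nrd c_v)$. Take the given classes at the finite places and the trivial class at the infinite ones. By lemma~\ref{signlem}(c) almost all of them are trivial, and their image is $\eps(M(\Delta))\eps(M(X,\lambda))$. This equals $1$ by coherence and theorem~\ref{recthm}. So there is a global $c$ in these classes. It is of the form $u^\dag u$ in $C\otimes\R$, hence totally positive.
\end{proof}

\section{Representations arising from polarised abelian varieties over $F$}
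\label{sec:main}
In~\ref{sec:alg} and~\ref{sec:lift}, $V$ is a $p$-adic representation of $G$ with a commuting action of $B$ and an equivariant alternating form $\psi:V\times V\to\Qp(1)$. We assume that $V$ satisfies (1), that its Weil--Deligne representation $\Delta_p$ is pure, and that the traces of the $b\,r(\gamma)$ on $\Delta_p$ are rational.

\subsection{The algebra of a representation}
\label{sec:alg}
Let $R$ be the image of the group algebra $B[W]$ in $\End(\Delta_p)$, and $R^i$ its image in $\End(\Delta_p^i)$.

\begin{lem}
\label{alglem}
The $\Q$-algebra $R$ is finite-dimensional and semisimple, and $R=R^0\times R^1\times R^2$. For $i=0,1$ the formula $(b\gamma)^*=q^{i\upsilon(\gamma)}b^*\gamma^{-1}$ defines a positive involution of $R^i$, which is the adjoint for $\mu$ and for $\psi$ respectively. Every semisimple $\Ql$-linear representation of $B[W]$ with the same traces as $\Delta_p$ factors through $R$.
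\end{lem}

\begin{proof}
In a semisimple representation in characteristic $0$, an element $x\in B[W]$ acts as zero if and only if $\tr(xy)=0$ for all $y\in B[W]$. This applies to $\Delta_p$, on which $B$ and $W$ act semisimply and commute. It proves the last assertion, and shows that $R$ has no nonzero nilpotent ideal. The group $r(I)$ is finite and $r(\gamma_1)$ has a rational characteristic polynomial. So $R$ is finite-dimensional, hence semisimple, and it contains the projectors onto the $\Delta_p^i$.

The formula gives the adjoint of $b\gamma$, so it defines an involution of $R^i$. The elements $q^{-i\upsilon(\gamma)/2}\gamma$ form a relatively compact subgroup of $(R^i\otimes\R)^\times$ which commutes with $B$. Choose a scalar product on the $B$-module $R^i\otimes\R$ for which $b^*$ is adjoint to $b$, and average it over the closure of this subgroup. Then $*$ is the adjoint for a scalar product on a faithful module, so it is positive.
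\end{proof}

Choose a finite Galois extension $K/F$ over which $V$ is semistable. Let $\pi\in R$ be the image of an arithmetic Frobenius element of $G_K$. Replacing $K$ by an unramified extension, we may assume that $\pi$ is central and acts trivially on $\Delta_p^0$. On $\Dst(V|_{G_K})$ we have $\pi=\varphi^{-[K_0:\Qp]}$. Hence in each simple factor of $R^1$ the element $\pi$ is a $|k_K|$-Weil number, and the corresponding summand of $\Delta_p^1$ has the slopes of $\pi$.

Now let $(T,\psi)$ be a symplectic $\cO[G]$-module satisfying (1), (2) and (3), and take $V=V_p$. Then $R$ acts on every $\Delta_\ell$. By (2), for almost all $\ell$ the lattice $T_\ell$ is stable under $r(W)$, hence under a fixed order of $R$. For almost all $\ell$ it is therefore the sum of its parts $T_\ell^i\subset\Delta^i_\ell$, and
\begin{equation}
\label{lattices}
T^0_\ell\text{ is self-dual for }\mu,\qquad T_\ell^1\text{ is self-dual for }\psi,\qquad T^2_\ell(-1)=NT_\ell^0.
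\end{equation}
So $(\Delta^0_\ell,\mu)_\ell$ is a Hermitian system over $R^0$, and $(\Delta^1_\ell,\psi)_\ell$ is a symplectic system over $R^1$.

\begin{defn}
\label{lawdefn}
The family $(\Delta_\ell,\psi)_\ell$ {\em satisfies the reciprocity law} if the system $(\Delta^0_\ell,\mu)_\ell$ is rational and, for each simple factor of $R^1$, the corresponding summand of $(\Delta^1_\ell,\psi)_\ell$ is coherent.
\end{defn}

\subsection{Lifting}
\label{sec:lift}

\begin{prop}
\label{liftprop}
Let $Y$ be an $R^0$-module with a positive definite form, and $X$ a polarised $R^1$-variety over $k_K$ with Frobenius $\pi$. Suppose there are isometries $Y\otimes\Qp\simeq(\Delta_p^0,\mu)$ and $H_p(X)\simeq(\Delta^1_p,\psi)$. Then there is a polarised $B$-variety $A$ over $F$ with a $G$-equivariant isometry $V_p(A)\simeq V$, and with $B[W]$-linear isometries
$$\Delta^0_\ell(A)\simeq Y\otimes\Ql,\qquad\Delta^1_\ell(A)\simeq H_\ell(X)\qquad\text{for all }\ell.$$
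\end{prop}

\begin{proof}
The module $\cD=\Dst(V|_{G_K})$ decomposes by weights as $\cD^0\oplus\cD^1\oplus\cD^2$. The $(\varphi,N)$-submodule $\cD^2$ has slope $-1$, and the jumps of the filtration are at least $-1$. Weak admissibility forces $t_H(\cD^2)=t_N(\cD^2)$. So $\cD^2$ corresponds to a subrepresentation $V''$ of $V$, and its filtration has the single jump $-1$. The orthogonal $V'$ of $V''$ corresponds to $\cD^1\oplus\cD^2$. Both are stable under $B$ and $G$.

The quotient $V/V'$ corresponds to $\cD^0$, with the single jump $0$ and $\varphi^{[K_0:\Qp]}=1$. Hence $V/V'=(\cD^0)^{\varphi=1}\simeq Y\otimes\Qp$, with $W$ acting through $r$. By duality $V''\simeq Z\otimes\Qp(1)$, where $Z$ is the dual of $Y$. Up to sign $N$ is the map $Y\to Z$ given by the form on $Y$. The isometry $H_p(X)\simeq\Delta_p^1$ commutes with $\pi$, so by~\ref{sec:real} it descends to $K_0$. It carries the polarisation of $X$ to $\psi$, for which $\Fil^0$ is Lagrangian. We have thus defined an object $(V,Y,X,Z)$ of $\Lin_K$.

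This object has an action of $B$, and $\psi$ defines an isomorphism to its dual. It also has a descent datum for $K/F$, given by the action of $\gamma\in W$ on $V$, $Y$ and $Z$, and by
$$f_\gamma=r(\gamma)\circ({\rm Fr}^{\upsilon(\gamma)})^{-1}:X^\gamma\to X.$$
These maps are compatible by the definition of $r$ on $\Delta_p$. The map $f_\gamma$ depends only on the image of $\gamma$ in $\gal(K/F)$, because $\pi$ is the Frobenius of $X$.

By proposition~\ref{equivprop} all these structures come from a $1$-motive. The cocycle condition, the symmetry of the map to the dual, and the commutation relations hold because they hold on $V$. By~\ref{sec:unif} the $1$-motive is that of a polarised $B$-variety over $K$, and this descends to a polarised $B$-variety $A$ over $F$. The action of $G$ on $V_p(A)$ is defined by the descent datum, so $V_p(A)\simeq V$. The last assertion follows from~\eqref{weilaction} and~\eqref{WDofA}.
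\end{proof}

\subsection{The main theorem}
\label{sec:thm}
Conditions (1)--(4) are those listed in the introduction. An action of $\cO$ on a polarised abelian variety is required to carry $*$ to the Rosati involution.

\begin{thm}
\label{mainthm}
Let $p$ be any prime, $F$ a finite extension of $\Qp$, and $(T,\psi)$ a symplectic $\cO[G]$-module. The following are equivalent:
\begin{itemize}
\item[(i)] there is a polarised abelian variety $A$ over $F$ with an action of $\cO$, and an isomorphism of $\cO[G]$-modules $T(A)\simeq T$ carrying the Weil pairing to $\psi$;
\item[(ii)] $(T,\psi)$ satisfies $(1)$, $(2)$, $(3)$ and $(4)$.
\end{itemize}
The polarisation is principal if and only if $\psi$ is perfect.
\end{thm}

\begin{proof}
Assume (i), and use the notation of~\ref{sec:unif}. Condition (1) follows from proposition~\ref{equivprop}. Purity follows from~\eqref{WDofA}, since the Frobenius of $X$ is semisimple with Weil numbers as eigenvalues. The isomorphism $N:Y\to Z$ matches the natural lattices at almost all primes, which gives the rest of (2). Condition (3) holds because $b\,r(\gamma)$ acts through endomorphisms of $Y$, $X$ and $Z$. The monodromy pairing is positive definite on $Y$, and $X$ is a polarised $R^1$-variety whose Frobenius is central in $R^1$ when $K$ is large. So (4) follows from proposition~\ref{polprop}(b).

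Assume (ii). By (4) there is a positive definite $R^0$-module $Y$ with $Y\otimes\Ql$ isometric to $\Delta^0_\ell$ for all $\ell$. Proposition~\ref{polprop}(b), applied to each simple factor of $R^1$, gives a polarised $R^1$-variety $X$ over $k_K$ with Frobenius $\pi$ and with $H_\ell(X)$ isometric to $\Delta^1_\ell$ for all $\ell$. Proposition~\ref{liftprop} gives a polarised $B$-variety $A$ over $F$ with $V_p(A)\simeq V_p$. For $\ell\ne p$ the isometries in weights $0$ and $1$ extend uniquely to an isometry $\Delta_\ell(A)\simeq\Delta_\ell$ commuting with $r$ and $N$. This is a $G$-equivariant isometry $V_\ell(A)\simeq V_\ell$, because $W$ is dense in $G$.

Fix an abelian variety in the isogeny class $A$. For almost all $\ell$ both $T_\ell(A)$ and $T_\ell$ satisfy~\eqref{lattices}. By lemma~\ref{latticelem} we may choose the isometries in weights $0$ and $1$ so that they match these lattices for almost all $\ell$, and then $T_\ell(A)$ is carried onto $T_\ell$. We have thus identified $T$ with a $G$-stable lattice in $\Q\otimes T(A)$ commensurable with $T(A)$. Such a lattice is the Tate module of an isogenous abelian variety over $F$. The elements of $\cO$ preserve $T$, so they are endomorphisms of this variety. The form $\psi$ is integral on $T$, so it comes from a true polarisation, which is an isomorphism exactly when $\psi$ is perfect.
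\end{proof}

\begin{cor}
\label{padiccor}
Let $V$ be a $p$-adic representation of $G$ with a commuting action of $B$ and an equivariant alternating form $\psi_p:V\times V\to\Qp(1)$. Let $T_p\subset V$ be an $\cO[G]$-stable lattice on which $\psi_p$ is integral. Then $(T_p,\psi_p)$ comes from a polarised abelian variety over $F$ with an action of $\cO$ if and only if $V$ satisfies $(1)$, $\Delta_p$ is pure, and the character of $B[W]$ on $\Delta_p$ is rational and is the character of a $\Ql$-linear representation for every $\ell\ne p$.
\end{cor}

\begin{proof}
Necessity is part of the theorem. Conversely, by lemma~\ref{alglem} the semisimplified $\ell$-adic representations and $\Delta_p$ form a compatible family over $R$. Proposition~\ref{polprop}(a) gives $X$ as in proposition~\ref{liftprop}. Lemma~\ref{modlem} gives an $R^0$-module $Y$ with $Y\otimes\Qp\simeq\Delta^0_p$. The density argument of proposition~\ref{polprop}(a), applied to $\End_{R^0}(Y)$, gives a positive definite form on $Y$ isometric to $\mu$ at $p$. Now apply proposition~\ref{liftprop}. In the resulting isogeny class take the lattice $T_p$ at $p$, and at the other primes take $\cO[G]$-stable lattices on which the pairing is integral.
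\end{proof}

Take $\cO=\Z$, $F=\Qp$, $p\ne2$, and $V$ crystalline over a tame extension. Volkov's condition of Tate type implies that the character of $\Delta_p$ is realisable over every $\Ql$ (\cite{Vo} \S4.2). So corollary~\ref{padiccor} contains her existence theorem.

\section{Principal polarisations}
\label{sec:pp}
From now on $\cO=\Z$. By theorem~\ref{mainthm}, a lattice $T_p$ with a perfect pairing comes from a principally polarised abelian variety if and only if it is the $p$-part of a module $(T,\psi)$ with $\psi$ perfect which satisfies (1)--(4). This holds for all types of reduction. We put it in closed form in the semistable case only.

\subsection{The semistable case}
\label{sec:ppss}
Let $T_p$ be a $G$-stable lattice in a semistable representation with Hodge--Tate weights in $\{0,1\}$, and let $\psi_p:T_p\times T_p\to\Z_p(1)$ be equivariant, alternating and perfect. Assume that $\Delta_p$ is pure and that the characteristic polynomial of $r(\gamma_1)$ is rational. By corollary~\ref{padiccor}, these two assumptions say exactly that $(T_p,\psi_p)$ comes from a polarised abelian variety.

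Here $R^1=\Q[\pi]$ with $\pi=r(\gamma_1)$, and the involution sends $\pi$ to $\bar\pi=q/\pi$. It preserves the ring $\fo=\Z[1/p][\pi]$. Let $E_1,\dots,E_t$ be the CM factors of $R^1$, let $\pi_i$ be the image of $\pi$ in $E_i$, and let $m_i$ be the rank of the corresponding summand of $\Delta_p^1$. Call a prime $\fp$ of $E_i$ {\em symmetric} if $\bar\fp=\fp$ and $\fp\nmid p$. Define a graph on $\{1,\dots,t\}$ by joining $i$ and $j$ when $E_i$ and $E_j$ have symmetric primes above the same maximal ideal of $\fo$. Call $i$ {\em free} if $\pi_i-\bar\pi_i$ lies in a symmetric prime.

Let $g_i$ be the minimal polynomial of $\pi_i+\bar\pi_i$. As in~\cite{Ho1} put
$$\fo_i=\Z[\pi_i,\bar\pi_i],\qquad\delta_i=(\pi_i-\bar\pi_i)\,g_i'(\pi_i+\bar\pi_i).$$
The ring $\fo_i$ has basis $1,\pi_i$ over $\Z[\pi_i+\bar\pi_i]$, so its trace dual is $\delta_i^{-1}\fo_i$. Hence $\tr(\delta_i^{-1}x\bar y)$ is a perfect alternating form on $\fo_i$. Let $\Phi_i$ be the CM type consisting of the $\tau$ with ${\rm Im}\,\tau(\delta_i)>0$. Up to sign, this form is a principal polarisation of the CM abelian variety $\C^{\Phi_i}/\fo_i$. Let $X_i$ be its reduction.

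For each place $v\mid p$ of $E_i^+$ we define a sign $\eta_{i,v}$. If $v=w\bar w$ is split, put
$$\eta_{i,v}=(-1)^{e},\qquad e=m_i\Bigl([E_{i,w}:\Qp]\frac{\ord_w\pi_i}{\ord_wq}-\#\{\tau\in\Phi_i\text{ inducing }w\}\Bigr).$$
If $v$ is not split, put $\eta_{i,v}=1$ when $\Delta_v$ is isometric to $H_v(X_i)^{m_i}$, and $\eta_{i,v}=-1$ otherwise. Finally put $\eta_i=\prod_{v\mid p}\eta_{i,v}$.

\begin{thm}
\label{ppthm}
The pair $(T_p,\psi_p)$ comes from a principally polarised abelian variety over $F$ if and only if $\prod_{i\in c}\eta_i=1$ for every connected component $c$ of the graph which has no free vertex.
\end{thm}

We first treat the primes $\ell\neq p$. The argument is of the same kind as those used for isometries of unimodular lattices in~\cite{BT} and~\cite{Ba}. Let $\Delta_\ell^1$ be the $R^1\otimes\Ql$-module compatible with $\Delta^1_p$. On the summand belonging to a totally real factor there is a unique alternating form up to isometry, and it is hyperbolic. On the summand belonging to $E_i$ we take the form of $H_\ell(X_i)^{m_i}$ as standard. Local Hermitian spaces of given dimension are classified by their determinant modulo norms. So a form on $\Delta^1_\ell$ is determined by the set $\Xi_\ell$ of symmetric primes above $\ell$ at which it is not standard, and every such set occurs. Call a maximal ideal $\fm$ of $\fo$ {\em inert} if $\bar\fm=\fm$ and $\pi-\bar\pi\notin\fm$.

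\begin{lem}
\label{selfduallem}
There is a self-dual $\pi$-stable lattice in $\Delta_\ell^1$ if and only if $\Xi_\ell$ contains an even number of primes above each inert maximal ideal of $\fo$.
\end{lem}

\begin{proof}
Stable lattices decompose according to the maximal ideals $\fm\mid\ell$ of $\fo$. If $\fm\ne\bar\fm$, the two summands are dual to each other and there is no condition. So consider the summand at $\fm=\bar\fm$, and put $\kappa=\fo/\fm$. Let $\Lambda$ be maximal among the stable lattices with $\Lambda\subseteq\Lambda^\vee$. Then $\Lambda^\vee/\Lambda$ has a nondegenerate alternating pairing and no nonzero isotropic submodule. It is killed by $\fm$: if $\fm^j$ is the least power killing it and $j\ge2$, then $\fm^{j-1}(\Lambda^\vee/\Lambda)$ is nonzero and isotropic.

Suppose $\fm$ is not inert, so that the involution is trivial on $\kappa$. Then every $\kappa$-line is isotropic. Indeed $\langle ax,x\rangle=-\langle ax,x\rangle$, which suffices for odd $\ell$. For $\ell=2$ write $a=b^2$, so that $\langle ax,x\rangle=\langle bx,bx\rangle=0$. Hence $\Lambda=\Lambda^\vee$.

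Suppose $\fm$ is inert. Then $\Lambda^\vee/\Lambda$ is an anisotropic skew-Hermitian space over a finite field, so it has dimension at most $1$. The parity of the length of $\Lambda^\vee/\Lambda$ is the same for all stable lattices with $\Lambda\subseteq\Lambda^\vee$, as one sees by comparing two of them with their intersection. So a self-dual lattice exists if and only if this parity is even. It is even for the standard form, because of the lattice $\bigoplus\fo_i^{m_i}$.

Let $\fp$ be a symmetric prime of $E_i$ above $\fm$. Conjugation is nontrivial on $\kappa$, so $\fp$ is unramified over $E_i^+$ and its residue field has odd degree over $\kappa$. To change the form at $\fp$, multiply it by a uniformiser of $E_i^+$ on one summand of an orthogonal decomposition into lines. This changes the length by that odd degree, and the lemma follows.
\end{proof}

\begin{proof}[Proof of theorem~\ref{ppthm}]
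We claim that a principally polarised variety exists if and only if there are forms on the $\Delta^1_\ell$, $\ell\ne p$, each admitting a self-dual $\pi$-stable lattice $T^1_\ell$, such that the summand $\Delta_{(i)}$ of $(\Delta^1_\ell)_\ell$ belonging to $E_i$ is coherent for every $i$.

If $A$ is principally polarised, the middle graded piece of $T_\ell(A)$ is such a lattice, and coherence follows from theorem~\ref{mainthm}. For the converse take $(Y,\mu)$ as in the proof of corollary~\ref{padiccor}, and a $W$-stable lattice $Y_\Z\subset Y$ on which $\mu$ is integral. For $\ell\neq p$ put
$$T_\ell=(Y_\Z\otimes\Zl)\oplus T_\ell^1\oplus\Hom(Y_\Z,\Zl(1)).$$
This has an evident perfect alternating form and an action $r$ of $W$. Let $N$ be the operator with monodromy pairing $\mu$. Then $r$ and $N$ define a continuous action of $G$ on $T_\ell$. The product of these lattices and $T_p$ satisfies (1), (2) and (3). The totally real factors of $R^1$ are coherent, because their forms at $\ell\neq p$ are unique and they are coherent for the variety given by corollary~\ref{padiccor}. So (4) holds, and theorem~\ref{mainthm} proves the claim.

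Let $\Xi$ be the union of the $\Xi_\ell$. It is finite when the lattices $T_\ell^1$ exist, since $\fo$ is maximal at almost all primes. Let $\Xi_{(i)}$ be the set of primes of $E_i$ in $\Xi$. By theorem~\ref{recthm} the line $M(X_i)$ has sign $1$. The system $M(\Delta_{(i)})\otimes M(X_i)^\vee$ is the tensor product of $\Hom_{E_i}(H(X_i),\Delta_{(i)})$ with the rational line $E_i\otimes D$. So lemmas~\ref{signlem} and~\ref{formulalem} give
$$\eps\bigl(M(\Delta_{(i)})\bigr)=\eps\bigl(\Hom_{E_i}(H(X_i),\Delta_{(i)})\bigr)=(-1)^{\#\Xi_{(i)}}\,\eta_i.$$
Here the degree at a split place above $p$ is $-e$, by the Shimura--Taniyama formula. At a nonsplit place the determinant is a norm exactly when there is an orthonormal basis, that is, when $\Delta_v$ is isometric to $H_v(X_i)^{m_i}$.

By lemma~\ref{selfduallem} we therefore need a finite set $\Xi$ of symmetric primes, even above each inert ideal, with $(-1)^{\#\Xi_{(i)}}=\eta_i$ for all $i$. Under symmetric difference, the sets which are even above each inert ideal are generated by the single primes containing $\pi-\bar\pi$ and by the pairs of primes above one maximal ideal. A generator of the first kind changes the sign at one free vertex. One of the second kind changes the signs at both ends of an edge, or changes nothing. Hence $(\eta_i)$ can be reached if and only if its product over each component without a free vertex is $1$.
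\end{proof}

\begin{cor}
Under the hypotheses of this section, $(T_p,\psi_p)\oplus(T_p,\psi_p)$ always comes from a principally polarised abelian variety over $F$.
\end{cor}

\begin{proof}
Doubling multiplies each integer $e$ by $2$ and squares each local determinant, so all the $\eta_{i,v}$ become $1$.
\end{proof}

\subsection{Two examples in low dimension}
\label{sec:ex}

\begin{ex}
\label{surfex}
Let $F=\Qp$ with $p\ge5$, and take the Frobenius polynomial $x^4-px^2+p^2$. There is one vertex, with
$$E=\Q(\sqrt{-p},\sqrt{-3}),\qquad\pi=\tfrac12(\sqrt{3p}+\sqrt{-p}),\qquad\delta=\pm2p\sqrt{-3}.$$
It is not free, because $\pi-\bar\pi=\sqrt{-p}$. The field $E^+=\Q(\sqrt{3p})$ has one place $v$ above $p$, and $\Phi$ is induced from $\Q(\sqrt{-3})$. If $p\equiv1\bmod3$ then $v$ is split and $e=\pm1$, so $\eta=-1$. This agrees with~\cite{HMNR}, where it is shown that no principally polarised surface over $\F_p$ has this polynomial.

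Now let $p\equiv2\bmod3$. Then $E_v$ is a field, unramified over $E_v^+$, and $\pi$ generates its maximal ideal $\fp$. The $\varphi$-module is $E_v$ with $\varphi=\pi^{-1}$. Its alternating forms are
$$\psi_c(x,y)=\tr(c\,\delta^{-1}x\bar y),\qquad c\in(E_v^+)^\times.$$
They fall into two isometry classes according to the parity of $\ord_v(c)$, and the two classes have opposite signs $\eta$.

Each $\psi_c$ admits a self-dual lattice stable under $\pi$ and $\bar\pi$. Indeed, either some $\fp^j$ is self-dual, or $\fp^j$ is dual to $\fp^{j+1}$ for some $j$, and then we take the preimage of an $\F_p$-line in $\fp^j/\fp^{j+1}$. This lattice is the Dieudonn\'e module of a principally polarised $p$-divisible group over $\F_p$. By Grothendieck--Messing theory the Hodge filtrations of its liftings to $\Z_p$ fill a nonempty open subset of the $3$-dimensional manifold of Lagrangian planes. If the plane spanned by $x$ and $y$ is isotropic for two nonproportional forms, then $x\bar y\in E_v^+$ and the plane is an $E_v^+$-line. Such planes form a submanifold of dimension $2$. Choose a lifting outside it, and let $V_c$ be its rational Tate module.

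The equivariant alternating forms on $V_c$ are then the multiples of $\psi_c$ by $\Qp^\times$. They all have the same sign $\eta$, because $\ord_v(p)=2$. By theorem~\ref{ppthm}, $V_c$ is the Tate module of a principally polarised surface if and only if this sign is $1$. Taking $c$ in each class, we obtain two crystalline representations with the same $\varphi$-module. Both contain a self-dual stable lattice and both come from abelian surfaces over $\Qp$. Exactly one comes from a principally polarised surface.
\end{ex}

\begin{ex}
\label{signex}
Let $F=\Qp$ with $p\equiv3\bmod4$, and let $A_1$ be the elliptic curve $y^2=x^3+px$. It has potentially supersingular reduction. Inertia acts through an element of order $4$ which is inverted by Frobenius, so $r(W)$ spans $D$. Put $E=\Q(\zeta_5)$. Let $A$ be the twist of $\Z[\zeta_5]\otimes A_1$ by an unramified character $G\to\langle\zeta_5\rangle$ of order $5$, polarised by means of the form $\tr(x\bar y)$. For $A$ we have $R^1=D\otimes E$, and the rank is $1$.

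Choose a prime $\ell\ne p$ inert in $E$, and multiply the Weil pairing by $\ell$ on $T_\ell(A)$ only. Conditions (1), (2) and (3) are unaffected. By lemma~\ref{signlem}(c) the sign becomes $\chi_v(\ell)=-1$, where $v$ is the place of $E^+$ above $\ell$. So the new module does not come from a polarised abelian variety.

On the other hand, let $\gamma\in W$ and $E'=E[r(\gamma)]$. Since $E$ contains no imaginary quadratic field, $E'$ is either $E$ or a CM field quadratic over $E$. The system has rank $2$ or $1$ over $E'$ respectively. In both cases the modification multiplies its sign over $E'$ by $\chi_v(\ell^2)=1$. By proposition~\ref{polprop} the modified pairings, together with the action of the single element $\gamma$, are realised at all primes by a polarised abelian variety over $k$. The obstruction therefore vanishes on every cyclic subgroup of $W$.
\end{ex}

\begin{thebibliography}{KMRT}

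\bibitem[Ba]{Ba} E.~Bayer-Fluckiger, {\em Isometries of lattices and Hasse principles}, J. Eur. Math. Soc. 26 (2024).

\bibitem[BT]{BT} E.~Bayer-Fluckiger and L.~Taelman, {\em Automorphisms of even unimodular lattices and equivariant Witt groups}, J. Eur. Math. Soc. 22 (2020).

\bibitem[Be]{Be} L.~Berger, {\em Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. 148 (2002).

\bibitem[BK]{BK} S.~Bloch and K.~Kato, {\em $L$-functions and Tamagawa numbers of motives}, in The Grothendieck Festschrift I, Birkh\"auser, 1990.

\bibitem[BL]{BL} S.~Bosch and W.~L\"utkebohmert, {\em Degenerating abelian varieties}, Topology 30 (1991).

\bibitem[Bo1]{Bo1} G.~Bosco, {\em The $3$-adic representations arising from elliptic curves over $\Q_3$ with potential good reduction}, arXiv:2302.13592.

\bibitem[Bo2]{Bo2} G.~Bosco, {\em Wild potential good reduction of low dimensional Abelian varieties}, thesis, Universit\'e de Mons.

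\bibitem[Br]{Br} C.~Breuil, {\em Groupes $p$-divisibles, groupes finis et modules filtr\'es}, Ann. of Math. 152 (2000).

\bibitem[CF]{CF} P.~Colmez and J.-M.~Fontaine, {\em Construction des repr\'esentations $p$-adiques semi-stables}, Invent. Math. 140 (2000).

\bibitem[De]{De} P.~Deligne, {\em Hodge cycles on abelian varieties}, in Lecture Notes in Math. 900, Springer, 1982.

\bibitem[FC]{FC} G.~Faltings and C.-L.~Chai, {\em Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Fo]{Fo} J.-M.~Fontaine, {\em Repr\'esentations $\ell$-adiques potentiellement semi-stables}, Ast\'erisque 223 (1994).

\bibitem[FR]{FR} J.-M.~Fontaine and M.~Rapoport, {\em Existence de filtrations admissibles sur des isocristaux}, Bull. Soc. Math. France 133 (2005).

\bibitem[Ho1]{Ho1} E.~W.~Howe, {\em Principally polarized ordinary abelian varieties over finite fields}, Trans. Amer. Math. Soc. 347 (1995).

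\bibitem[Ho2]{Ho2} E.~W.~Howe, {\em Kernels of polarizations of abelian varieties over finite fields}, J. Algebraic Geom. 5 (1996).

\bibitem[HMNR]{HMNR} E.~W.~Howe, D.~Maisner, E.~Nart and C.~Ritzenthaler, {\em Principally polarizable isogeny classes of abelian surfaces over finite fields}, Math. Res. Lett. 15 (2008).

\bibitem[Ki]{Ki} M.~Kisin, {\em Crystalline representations and $F$-crystals}, in Algebraic geometry and number theory, Progr. Math. 253, Birkh\"auser, 2006.

\bibitem[KMRT]{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol, {\em The book of involutions}, Amer. Math. Soc., 1998.

\bibitem[Ko1]{Ko1} R.~Kottwitz, {\em Stable trace formula: elliptic singular terms}, Math. Ann. 275 (1986).

\bibitem[Ko2]{Ko2} R.~Kottwitz, {\em Shimura varieties and $\lambda$-adic representations}, in Automorphic forms, Shimura varieties, and $L$-functions I, Academic Press, 1990.

\bibitem[Ko3]{Ko3} R.~Kottwitz, {\em Points on some Shimura varieties over finite fields}, J. Amer. Math. Soc. 5 (1992).

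\bibitem[LR]{LR} R.~Langlands and M.~Rapoport, {\em Shimuravariet\"aten und Gerben}, J. Reine Angew. Math. 378 (1987).

\bibitem[Mu]{Mu} D.~Mumford, {\em Abelian varieties}, Oxford University Press, 1970.

\bibitem[OA]{OA} OpenAI, {\em The rational Hodge conjecture for CM abelian varieties}, preprint, 2026.

\bibitem[Ph]{Ph} S.~Philip, {\em The local obstruction to semi-stable reduction for abelian varieties}, Math. Res. Rep. 7 (2026), 45--58.

\bibitem[Ra]{Ra} M.~Raynaud, {\em $1$-motifs et monodromie g\'eom\'etrique}, Ast\'erisque 223 (1994).

\bibitem[Sa]{Sa} I.~Satake, {\em Holomorphic imbeddings of symmetric domains into a Siegel space}, Amer. J. Math. 87 (1965).

\bibitem[Sc]{Sc} W.~Scharlau, {\em Quadratic and Hermitian forms}, Springer, 1985.

\bibitem[ST]{ST} J.-P.~Serre and J.~Tate, {\em Good reduction of abelian varieties}, Ann. of Math. 88 (1968).

\bibitem[Ta1]{Ta1} J.~Tate, {\em Endomorphisms of abelian varieties over finite fields}, Invent. Math. 2 (1966).

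\bibitem[Ta2]{Ta2} J.~Tate, {\em $p$-divisible groups}, in Proceedings of a conference on local fields (Driebergen, 1966), Springer, 1967.

\bibitem[Ta3]{Ta3} J.~Tate, {\em Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini (d'apr\`es T.~Honda)}, S\'em. Bourbaki 352 (1968).

\bibitem[Vo]{Vo} M.~Volkov, {\em A class of $p$-adic Galois representations arising from abelian varieties over $\Qp$}, Math. Ann. 331 (2005). Section numbers refer to the May 2003 preprint, arXiv:math/0305314.

\bibitem[WM]{WM} W.~Waterhouse and J.~Milne, {\em Abelian varieties over finite fields}, Proc. Sympos. Pure Math. 20 (1971).

\end{thebibliography}

\end{document}
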